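\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\rr{{\mathbb R}}
\def\zz{{\mathbb Z}}
\def\nn{{\mathbb N}}
\def\cd{{\mathcal D}}
\def\cs{{\mathcal S}}
\def\cm{{\mathcal M}}
\def\ca{{\mathcal A}}
\def\ls{\lesssim}
\def\vz{\varphi}
\def\wh{\widehat}
\def\supp{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf Anisotropic Singular Integrals in Product Spaces,\\ One Scale at a Time
\footnotetext{{\it Mathematics Subject Classification}. Primary 42B30; Secondary 42B20, 42B25.
\endgraf{\it Key words and phrases.} expansive dilation, product singular integral, Muckenhoupt weight, Hardy space, strong maximal function.}}
\author{Claude}
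\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}\small
\noindent{\bf Abstract.} Li, Bownik, Yang and Zhou [Sci. China Math. 53 (2010), 3163--3178] proved that product singular integrals adapted to a pair of expansive dilations are bounded on weighted Lebesgue and Hardy spaces. This paper derives both of their theorems from one pointwise inequality, in which each Littlewood--Paley piece of $Tf$ is controlled by the same piece of $f$. The proof needs no atoms, no covering lemma, no discrete reproducing formula and no almost orthogonality estimate for the kernel. It gives the Hardy space theorem with one derivative fewer in each variable.
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

Singular integrals of convolution type on $\rr^n\times\rr^m$ go back to R. Fefferman and Stein \cite{fs82}. Their action on product Hardy spaces was studied by R. Fefferman \cite{f87} and by Han and Yang \cite{hy}, and a version with cancellation expressed through bump functions was developed by Nagel and Stein \cite{ns}. Li, Bownik, Yang and Zhou \cite{lbyz} carried this theory over to the expansive dilations of Bownik \cite{b} and to product Muckenhoupt weights.

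The Hardy space theorem of \cite{lbyz} is proved by testing on rectangular atoms. It therefore rests on the atomic decomposition and the Journ\'e covering lemma of \cite{blyz}. For isotropic dilations there is a second method, which avoids the covering lemma; see Han and Lu \cite{hl}, Ding, Han, Lu and Wu \cite{dhlw} and, recently, Tan \cite{tan}. There one expands $f$ by a discrete Calder\'on identity, estimates the interaction of the kernel with every pair of scales, and sums. The purpose of this paper is to prove the theorems of \cite{lbyz} without either apparatus. We first recall the operators.

\begin{defn}\label{d1.1}
Put $n_1\equiv n$, $n_2\equiv m$, $X\equiv\rr^n\times\rr^m$ and $\Omega\equiv\{x\in X: x_1\ne0,\ x_2\ne0\}$. For $i=1,2$, fix a real $n_i\times n_i$ matrix $A_i$ whose eigenvalues have least modulus $\lambda_i>1$, and put $b_i\equiv|\det A_i|$. By \cite[Lemma 2.2]{b}, there is an open ellipsoid $B_0^{(i)}$ of measure $1$, centered at $0$, such that the sets $B_j^{(i)}\equiv A_i^jB_0^{(i)}$ increase with $j\in\zz$. Let $\sigma_i$ be the least integer with $2B^{(i)}_0\subset B^{(i)}_{\sigma_i}$. Let $\rho_i\equiv b_i^j$ on $B^{(i)}_{j+1}\setminus B^{(i)}_j$ and $\rho_i(0)\equiv0$. For $k=(k_1,k_2)\in\zz^2$, write
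$$A^kx\equiv(A_1^{k_1}x_1,A_2^{k_2}x_2),\qquad b^k\equiv b_1^{k_1}b_2^{k_2},\qquad B_k\equiv B^{(1)}_{k_1}\times B^{(2)}_{k_2},$$
and $\vz_k\equiv b^{-k}\vz(A^{-k}\cdot)$ for a function $\vz$ on $X$.
\end{defn}

\begin{defn}\label{d1.2}
Fix $N_1,N_2\in\nn$. A {\it normalized bump} on $\rr^{n_i}$ is a smooth function supported in $B_0^{(i)}$ whose derivatives of order at most $N_i$ are bounded by $1$. Let $K\in\cd'(X)$ coincide with a continuous function on $\Omega$. The operator $Tf\equiv K*f$, $f\in\cd(X)$, is a {\it product anisotropic singular integral operator} (PASIO) {\it of order $(s_1,s_2)$} if the following hold with some constant $C_1$.

(K1) Whenever $\rho_i(x_i)=b_i^{\ell_i}$ and $|\alpha_i|\le s_i$ for $i=1,2$,
$$|\partial_1^{\alpha_1}\partial_2^{\alpha_2}[K(A^\ell\cdot)](A^{-\ell}x)|\le C_1b^{-\ell}.$$

(K2) For all normalized bumps $\vz^{(1)},\vz^{(2)}$ and all $k\in\zz^2$,
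$$|\langle K,(\vz^{(1)}\otimes\vz^{(2)})(A^k\cdot)\rangle|\le C_1.$$

(K3) For each normalized bump $\vz$ on $\rr^m$ and each $j\in\zz$, the distribution $K^{\vz,j}:u\mapsto\langle K,u\otimes\vz(A_2^j\cdot)\rangle$ on $\rr^n$ is a continuous function away from $0$. Whenever $\rho_1(x_1)=b_1^{\ell_1}$ and $|\alpha|=s_1$,
$$|\partial^{\alpha}[K^{\vz,j}(A_1^{\ell_1}\cdot)](A_1^{-\ell_1}x_1)|\le C_1b_1^{-\ell_1}.$$
The symmetric condition in the other variable is also required.
\end{defn}

In \cite{lbyz} part of this definition is phrased in terms of $T$ instead of $K$. The proofs there take $T$ to be convolution with $K$, as we do.

\begin{defn}\label{d1.3}
Let $d^{(i)}_h$ be the difference operator with step $h$ in the variable $x_i$. A PASIO of order $(0,0)$ is said to be {\it of order $0$} if there are $\epsilon_1,\epsilon_2>0$ with the following property. For $x\in\Omega$ and $\rho_i(h_i)\le b_i^{-2\sigma_i}\rho_i(x_i)$, and with $e_i\equiv[\rho_i(h_i)]^{\epsilon_i}/[\rho_i(x_i)]^{1+\epsilon_i}$,
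$$|d^{(1)}_{h_1}K(x)|\le\frac{C_1e_1}{\rho_2(x_2)},\qquad
|d^{(1)}_{h_1}d^{(2)}_{h_2}K(x)|\le C_1e_1e_2,\qquad
|d^{(1)}_{h_1}K^{\vz,j}(x_1)|\le C_1e_1,$$
and the symmetric estimates hold as well.
\end{defn}

The weight classes $\ca_p$, the index $q_w$ and the space $H^p_w$ are recalled in Section \ref{s2}.

\begin{thm}\label{t1.1}
If $p\in(1,\infty)$ and $w\in\ca_p$, then every PASIO of order $0$ has a unique bounded extension to $L^p_w$.
\end{thm}

\begin{thm}\label{t1.2}
Let $p\in(0,1]$ and $w\in\ca_\infty$, and let the integers $s_1,s_2$ satisfy
\begin{equation}\label{e1.1}
s_i>(q_w/p-1)\log_{\lambda_i}b_i,\qquad i=1,2.
\end{equation}
Then every PASIO of order $(s_1,s_2)$, restricted to $\cd(X)\cap H^p_w$, has a unique bounded extension $H^p_w\to H^p_w$ and a unique bounded extension $H^p_w\to L^p_w$.
\end{thm}

\begin{rem}
Theorem \ref{t1.1} is \cite[Theorem 1.1]{lbyz}. In \cite[Theorem 1.2]{lbyz} the operator is assumed to have order $(s_1+1,s_2+1)$. Since \eqref{e1.1} persists when $s_i$ is replaced by $s_i+1$, that theorem is a special case of Theorem \ref{t1.2}.
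\end{rem}

Section \ref{s2} contains the background. Theorem \ref{t1.1} is proved in Section \ref{s3} and Theorem \ref{t1.2} in Section \ref{s4}. The idea is as follows. The function $\psi$ defining the Hardy space has compact spectrum in $\Omega$, so it factors as $\psi=\Theta*\gamma*\psi$, where $\Theta$ is one compactly supported function with cancellation. Hence
$$\psi_k*Tf=(K*\Theta_k*\gamma_k)*(\psi_k*f).$$
The kernel enters through $K*\Theta$, which the hypotheses estimate directly. Local $L^2$ averages of the left side are then dominated by a maximal function of local $L^2$ averages of $\psi_k*f$, and the Fefferman--Stein inequality sums over $k$. We quote only two analytic results, Propositions \ref{p2.1} and \ref{p2.2}. Both are one-parameter theorems applied twice, and neither involves $K$ or Hardy spaces.

The individual devices are known. Working at one scale with a maximal function is the approach to Fourier multipliers of Peetre \cite{p} and of Schmeisser and Triebel \cite{st}. Division by a Fourier transform that does not vanish on an annulus is the Tauberian argument of \cite{sto,r}. Lemma \ref{l3.1} is a form of the $r$-th power estimate of Frazier and Jawerth \cite{fj}; see \cite{dhl} for related comparisons of area and Peetre functions on weighted product spaces. Lemma \ref{l3.5} uses the level set argument of C. Fefferman and Stein \cite{fs72} and Chang and R. Fefferman \cite{cf}; see also \cite{hl} and the recent paper \cite{chen}. What this paper adds is the observation that these devices suffice for the theorems of \cite{lbyz}.

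We write $f\ls g$ if $f\le Cg$ with $C$ independent of the scales, points and functions being estimated. Function spaces are over $X$ unless stated otherwise. The symbol $\|\cdot\|_*$ denotes a continuous seminorm on $\cs$, which may change from line to line. Finally, $\wh f(\xi)\equiv\int f(x)e^{-\mathrm ix\cdot\xi}\,dx$, so that $\wh{\vz_k}=\wh\vz((A^*)^k\cdot)$, where $A^*$ is the pair of transposes.

\section{Preliminaries}\label{s2}

We use the following elementary facts from \cite[Sections 2 and 3]{b}. Each of $1+\rho_i(x_i)$ and $1+|x_i|$ is bounded by a constant times a power of the other, and
\begin{gather}
\rho_i(x_i+y_i)\le b_i^{\sigma_i}\max\{\rho_i(x_i),\rho_i(y_i)\},\label{e2.1}\\
\|A_i^{-j}\|\ls b_i^{-j\zeta}\quad\text{for } j\ge0,\quad\text{if } 0<\zeta<\log_{b_i}\lambda_i.\label{e2.2}
\end{gather}

\begin{defn}
Let $q\in(1,\infty)$. A weight $w$ on $X$ belongs to $\ca_q$ if its slices $w(\cdot,x_2)$ and $w(x_1,\cdot)$ satisfy Muckenhoupt's condition with exponent $q$, over the translates of the ellipsoids $B_j^{(1)}$ and $B^{(2)}_j$ respectively, with essentially bounded constants. Put $\ca_\infty\equiv\bigcup_q\ca_q$ and $q_w\equiv\inf\{q>1:w\in\ca_q\}$.
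\end{defn}

The classes $\ca_q$ increase with $q$, and $w\in\ca_q$ implies $w^{1-q'}\in\ca_{q'}$. Let $\cm g(x)$ be the supremum of the averages of $|g|$ over the rectangles $y+B_k$ containing $x$, and put $\cm_rg\equiv[\cm(|g|^r)]^{1/r}$.

\begin{prop}\label{p2.1}
Let $r\in(0,1]$, $p\in(r,\infty)$ and $w\in\ca_{p/r}$. Then
$$\Big\|\Big\{\sum_k(\cm_rg^k)^2\Big\}^{1/2}\Big\|_{L^p_w}\ls\Big\|\Big\{\sum_k|g^k|^2\Big\}^{1/2}\Big\|_{L^p_w}$$
for every sequence $\{g^k\}$ of measurable functions.
\end{prop}

This is the weighted Fefferman--Stein inequality with exponents $p/r$ and $2/r$. It follows by applying the one-parameter inequality in each variable; see \cite{aj} and \cite[Proposition 2.2(ii)]{blyz}.

For $F\in L^2_{\rm loc}$, $\vz\in\cs$ and $f\in\cs'$, define the local averages and the area function by
$$a_kF(x)\equiv\Big\{b^{-k}\int_{x+B_k}|F(y)|^2\,dy\Big\}^{1/2},\qquad
S_\vz f\equiv\Big\{\sum_{k\in\zz^2}[a_k(\vz_k*f)]^2\Big\}^{1/2}.$$

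\begin{prop}\label{p2.2}
Let $\vz=\vz^{(1)}\otimes\vz^{(2)}$, where each $\vz^{(i)}\in\cs(\rr^{n_i})$ has integral zero. If $q\in(1,\infty)$ and $w\in\ca_q$, then $\|S_\vz g\|_{L^q_w}\ls\|g\|_{L^q_w}$.
\end{prop}

This is the upper Littlewood--Paley inequality; see \cite[Section 3]{blyz}. In one parameter, $g\mapsto\{\vz_j*g(\cdot-A^jy)\}_{j\in\zz,\,y\in B_0}$ is a Calder\'on--Zygmund operator with values in $\ell^2(\zz;L^2(B_0))$, to which the classical weighted theory applies. It extends to Hilbert-valued $g$ by the Marcinkiewicz--Zygmund theorem, and the product operator is the composition of two such operators.

From now on, $\psi=\psi^{(1)}\otimes\psi^{(2)}\in\cs$ and $\theta=\theta^{(1)}\otimes\theta^{(2)}\in\cd$ are any fixed functions such that
\begin{equation}\label{e2.3}
\wh\psi\in\cd(\Omega),\qquad \supp\theta\subset B_0,\qquad\int\theta^{(i)}=0,\qquad
\sum_{k\in\zz^2}\wh{\theta_k}\,\wh{\psi_k}=1\ \text{ on }\Omega.
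\end{equation}
The functions used in \cite{blyz,lbyz} have these properties. We abbreviate $S\equiv S_\psi$. The supports of the $\wh{\psi_k}$ have bounded overlap, so Plancherel's theorem gives
\begin{equation}\label{e2.4}
f=\lim_{J\to\infty}\sum_{|k|\le J}\theta_k*\psi_k*f\quad\text{in }L^2,\qquad f\in L^2.
\end{equation}

\begin{defn}\label{d2.2}
A distribution $f\in\cs'$ {\it vanishes weakly at infinity} if, for every $\vz=\vz^{(1)}\otimes\vz^{(2)}\in\cs$, we have $\vz_k*f\to0$ in $\cs'$ as $k_1+k_2\to\infty$ with $k_1,k_2$ bounded below. For $p\in(0,1]$ and $w\in\ca_\infty$, the space $H^p_w$ consists of those $f$ which vanish weakly at infinity and satisfy $\|f\|_{H^p_w}\equiv\|Sf\|_{L^p_w}<\infty$.
\end{defn}

Functions in $L^2$ vanish weakly at infinity, since $\|\vz_k*f\|_{L^\infty}\ls b^{-k/2}\|f\|_{L^2}$. The limit is written ``$k_1,k_2\to\infty$'' in \cite{blyz,lbyz}. It has to allow one index to stay fixed, since otherwise $g\otimes1$ with $g\in\cs(\rr^n)$ would be an element of norm zero.

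With Definition \ref{d2.2}, $\|f\|_{H^p_w}=0$ does force $f=0$. Indeed, $\wh f$ then vanishes on $\Omega$. Take $\wh{\vz^{(i)}}\in\cd(\rr^{n_i})$ equal to $1$ near $0$. Then $(\vz_{(l,l)}-\vz_{(j,l)}-\vz_{(l,j)}+\vz_{(j,j)})*f=0$, and we let first $j\to\infty$ and then $l\to-\infty$.

\section{Proof of Theorem \ref{t1.1}}\label{s3}

The lemmas of this section serve both theorems. For $\delta_1,\delta_2>0$, put
$$P(x)\equiv[1+\rho_1(x_1)]^{-1-\delta_1}[1+\rho_2(x_2)]^{-1-\delta_2}.$$
Then $P\in L^1$, the function $1/P$ has polynomial growth, and \eqref{e2.1} gives
\begin{equation}\label{e3.1}
P(x-y)\ls P(x)/P(y).
\end{equation}

\begin{lem}\label{l3.1}
Let $r\in(0,1]$ satisfy $r(1+\delta_i)>1$ for $i=1,2$, and let $E\subset X$ be bounded. Then, for all $F\in L^2_{\rm loc}$, $k\in\zz^2$ and $x\in X$,
$$\sup_{y\in x+A^kE}(P_k*|F|)(y)\ls\cm_r(a_kF)(x).$$
\end{lem}

\begin{proof}
Replacing $F$ by $F(A^k\cdot)$, we may take $k=0$. Tile $X$ by congruent cubes $Q$ so small that $Q-Q\subset B_0$. For any $z\in Q$ we have $\int_Q|F|\le a_0F(z)$. Hence, by \eqref{e3.1}, for $y\in x+E$,
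$$\int_QP(y-u)|F(u)|\,du\ls P(x-z)\,a_0F(z).$$
Raise this to the power $r$, average over $z\in Q$ and sum over $Q$. Since $r\le1$, we get
$$[(P*|F|)(y)]^r\ls\int_X[P(x-z)]^r[a_0F(z)]^r\,dz.$$
Now $P^r\ls\sum_{j_1,j_2\ge0}b_1^{-j_1r(1+\delta_1)}b_2^{-j_2r(1+\delta_2)}\mathbf 1_{B_j}$ and $r(1+\delta_i)>1$. So the last integral is at most a constant times $\cm([a_0F]^r)(x)$.
\end{proof}

In the next three lemmas, $T$ is a PASIO with kernel $K$, and the exponents in $P$ are chosen in one of two ways:
\begin{itemize}
\item[(a)] $T$ has order $0$, and $\delta_i=\epsilon_i$;
\item[(b)] $T$ has order $(s_1,s_2)$ with $s_1,s_2\ge1$, and $0<\delta_i<s_i\log_{b_i}\lambda_i$.
\end{itemize}
Fix $M\in\nn$, with $2M\ge\max\{s_1,s_2\}$ in case (b). Choose a nonzero, nonnegative $\chi^{(i)}\in\cd(B_0^{(i)})$ with support so small that $|y\cdot\xi|\le1$ for $y\in\supp\chi^{(i)}$ and $\xi\in\supp\wh{\psi^{(i)}}$. With $\Delta_i$ the Laplacian on $\rr^{n_i}$, put
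$$\Theta^{(i)}\equiv\Delta_i^M\chi^{(i)},\qquad\Theta\equiv\Theta^{(1)}\otimes\Theta^{(2)}.$$
Then $\wh\Theta$ has no zero on $\supp\wh\psi$. Taking $\wh\gamma\in\cd$ equal to $1/\wh\Theta$ on that set, we obtain $\gamma\in\cs$ with
\begin{equation}\label{e3.2}
\psi=\Theta*\gamma*\psi.
\end{equation}

\begin{lem}\label{l3.2}
For all $k\in\zz^2$, $|K*\Theta_k|\ls P_k$.
\end{lem}

\begin{proof}
The kernel $K'\equiv b^kK(A^k\cdot)$ satisfies the hypotheses on $K$ with the same constants, and $K*\Theta_k=(K'*\Theta)_k$. It is therefore enough to estimate
$$K*\Theta(x)=\langle K,\Theta^{(1)}(x_1-\cdot)\otimes\Theta^{(2)}(x_2-\cdot)\rangle.$$
Call $x_i$ {\it near} if $x_i\in B^{(i)}_{2\sigma_i}$, and {\it far} otherwise. If $x_i$ is near, then $\Theta^{(i)}(x_i-\cdot)=C\vz(A_i^{-3\sigma_i}\cdot)$ for a normalized bump $\vz$ and a constant $C$ independent of $x_i$. If $x_i$ is far and $y_i\in B_0^{(i)}$, then by \eqref{e2.1},
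\begin{equation}\label{e3.3}
\rho_i(x_i-y_i)\ge b_i^{-\sigma_i}\rho_i(x_i)\ge1\qquad\text{and}\qquad\rho_i(y_i)\le b_i^{-2\sigma_i}\rho_i(x_i).
\end{equation}

If both variables are near, (K2) gives $|K*\Theta(x)|\ls1\ls P(x)$. If only $x_1$ is far, or if both are far, then $K*\Theta(x)$ equals, respectively,
\begin{equation}\label{e3.4}
C\int_{B_0^{(1)}}K^{\vz,-3\sigma_2}(x_1-y_1)\Theta^{(1)}(y_1)\,dy_1\qquad\text{or}\qquad\int_{B_0}K(x-y)\Theta(y)\,dy.
\end{equation}
The case in which only $x_2$ is far is symmetric.

In case (a), we use $\int\Theta^{(i)}=0$ to replace the kernels in \eqref{e3.4} by $d^{(1)}_{-y_1}K^{\vz,-3\sigma_2}(x_1)$ and $d^{(1)}_{-y_1}d^{(2)}_{-y_2}K(x)$. By \eqref{e3.3} and Definition \ref{d1.3}, these are $O(P(x))$.

In case (b), write $\Theta^{(i)}=\sum_{|\alpha|=s_i}\partial^\alpha\chi^{(i)}_\alpha$ with $\chi^{(i)}_\alpha\in\cd(B_0^{(i)})$, and integrate by parts in \eqref{e3.4}. Let $|\alpha_i|=s_i$ and $\rho_i(z_i)=b_i^{\ell_i}\ge1$. The chain rule, (K3) and \eqref{e2.2} give
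$$|\partial^{\alpha_1}K^{\vz,j}(z_1)|\ls\|A_1^{-\ell_1}\|^{s_1}b_1^{-\ell_1}\ls[\rho_1(z_1)]^{-1-\delta_1}.$$
In the same way, (K1) gives $|\partial_1^{\alpha_1}\partial_2^{\alpha_2}K(z)|\ls P(z)$. By \eqref{e3.3}, both integrals are again $O(P(x))$.
\end{proof}

\begin{lem}\label{l3.3}
The distribution $K$ is tempered, and there are functions $H^k$, $k\in\zz^2$, with
\begin{equation}\label{e3.5}
K*\psi_k=H^k*\psi_k\qquad\text{and}\qquad|H^k|\ls P_k.
\end{equation}
Moreover $\wh K\in L^\infty$, so that $T$ extends to a Fourier multiplier on $L^2$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{e3.6}
|\langle K,\vz(A^k\cdot)\rangle|\le\|\vz\|_*\qquad\text{for all }\vz\in\cd,\ k\in\zz^2.
\end{equation}
Cut $\vz$ by a smooth partition of unity invariant under $\zz^{n+m}$, and expand each piece in a Fourier series. For a fixed cutoff $v=v^{(1)}\otimes v^{(2)}\in\cd$, this gives
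$$\vz(x)=\sum_{\mu,\nu\in\zz^{n+m}}c_{\mu,\nu}\,e^{\mathrm i\nu\cdot x}v(x-\mu)\quad\text{in }\cd,\qquad|c_{\mu,\nu}|\le\frac{\|\vz\|_*}{(1+|\mu|+|\nu|)^{N}},$$
with $N$ as large as we please. The function $e^{\mathrm i\nu\cdot x}v(x-\mu)$ is a tensor product supported in $B_{(j,j)}$, where $0\le j\ls\log(2+|\mu|)$. After composition with $A^{(j,j)}$, it is therefore a tensor product of normalized bumps times a constant of polynomial growth in $(\mu,\nu)$. Applying (K2) to each term proves \eqref{e3.6}. In particular $K\in\cs'$, and \eqref{e3.6} extends to $\vz\in\cs$.

Put $H^k\equiv(K*\Theta_k)*\gamma_k$. The identity in \eqref{e3.5} follows from \eqref{e3.2}. The bound follows from Lemma \ref{l3.2}, because $P*|\gamma|\ls P$ by \eqref{e3.1}.

By \eqref{e3.5}, $\wh K=\wh{H^k}$ on the open set $\{\wh{\psi_k}\ne0\}$, and $|\wh{H^k}|\ls\|P\|_{L^1}$. These sets cover $\Omega$ by \eqref{e2.3}. So $\wh K$ agrees on $\Omega$ with a bounded function $\tau$, and it remains to exclude a part of $\wh K$ supported outside $\Omega$. Let $g\in\cd$, take $c_i\in\cd(\rr^{n_i})$ equal to $1$ near $0$, and put
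$$g^j(\xi)\equiv g(\xi)\prod_{i=1}^2[1-c_i((A_i^*)^j\xi_i)]\in\cd(\Omega),\qquad j\in\nn.$$
Multiplying out, $g-g^j$ is a sum of three terms $h((A^*)^k\cdot)$ with $k=(j,0)$, $(0,j)$, $(j,j)$. The functions $h$ stay bounded in $\cs$ as $j\to\infty$, because the matrices $(A_i^*)^{-j}$ are bounded. By \eqref{e3.6},
$$|\langle\wh K,h((A^*)^k\cdot)\rangle|=b^{-k}|\langle K,\wh h(A^{-k}\cdot)\rangle|\ls b^{-k}\to0.$$
Hence $\langle\wh K,g\rangle=\lim_j\int\tau g^j=\int\tau g$.
\end{proof}

\begin{lem}\label{l3.4}
Let $r\in(0,1]$ satisfy $r(1+\delta_i)>1$ for $i=1,2$. If $p\in(r,\infty)$ and $w\in\ca_{p/r}$, then $\|S(Tf)\|_{L^p_w}\ls\|Sf\|_{L^p_w}$ for all $f\in L^2$.
\end{lem}

\begin{proof}
By Lemma \ref{l3.3}, $|\psi_k*Tf|\ls P_k*|\psi_k*f|$. Lemma \ref{l3.1} with $E=B_0$ then gives the pointwise inequality
$$a_k(\psi_k*Tf)\ls\cm_r\big(a_k(\psi_k*f)\big).$$
Now apply Proposition \ref{p2.1}.
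\end{proof}

The last lemma returns from $Sf$ to $f$, for all exponents at once.

\begin{lem}\label{l3.5}
If $p\in(0,\infty)$ and $w\in\ca_\infty$, then $\|f\|_{L^p_w}\ls\|Sf\|_{L^p_w}$ for all $f\in L^2$.
\end{lem}

\begin{proof}
Put $F^k\equiv\psi_k*f$ and $f^J\equiv\sum_{|k|\le J}\theta_k*F^k$. By \eqref{e2.4} and Fatou's lemma along a subsequence, it suffices to bound $f^J$ uniformly in $J$. Fix $q>\max\{p,q_w\}$. For $t>0$, let
$$O\equiv\{Sf>t\},\qquad E_k\equiv\{y:|(y+B_k)\cap O|\le b^k/2\},\qquad u\equiv\sum_{|k|\le J}\theta_k*(\mathbf 1_{E_k}F^k).$$
If $y\notin E_k$, then $y+B_k\subset O^*\equiv\{\cm\mathbf 1_O>1/2\}$. Since $\supp\theta_k\subset B_k$, it follows that $f^J=u$ outside $O^*$. Also $w(O^*)\ls w(O)$, because $\cm$ is bounded on $L^q_w$.

If $y\in E_k$, then $1\le2b^{-k}|(y+B_k)\setminus O|$. Let $g\in\cd$ and $\widetilde\theta\equiv\theta(-\cdot)$. Fubini's theorem and the Cauchy--Schwarz inequality give
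\begin{align*}
\Big|\int ug\Big|&\le\sum_k\int_{E_k}|F^k|\,|\widetilde\theta_k*g|
\le2\int_{X\setminus O}\sum_kb^{-k}\int_{x+B_k}|F^k|\,|\widetilde\theta_k*g|\,dy\,dx\\
&\le2\int_{X\setminus O}Sf\cdot S_{\widetilde\theta}\,g
\ls\|\mathbf 1_{X\setminus O}Sf\|_{L^q_w}\,\|g\|_{L^{q'}_{w^{1-q'}}}.
\end{align*}
The last step is H\"older's inequality and Proposition \ref{p2.2}. By duality, $\|u\|_{L^q_w}\ls\|\mathbf 1_{X\setminus O}Sf\|_{L^q_w}$. Chebyshev's inequality now yields
$$w(\{|f^J|>t\})\ls w(\{Sf>t\})+t^{-q}\int_{\{Sf\le t\}}(Sf)^qw.$$
Multiply by $t^{p-1}$ and integrate over $t>0$. Since $p<q$, both terms give a multiple of $\|Sf\|^p_{L^p_w}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.1}]
We are in case (a). Let $f\in\cd$. Then $Tf\in L^2$ by Lemma \ref{l3.3}. Lemma \ref{l3.5}, Lemma \ref{l3.4} with $r=1$, and Proposition \ref{p2.2} give
$$\|Tf\|_{L^p_w}\ls\|S(Tf)\|_{L^p_w}\ls\|Sf\|_{L^p_w}\ls\|f\|_{L^p_w}.$$
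Since $\cd$ is dense in $L^p_w$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{t1.2}}\label{s4}

Lemmas \ref{l3.4} and \ref{l3.5} already contain the inequalities of Theorem \ref{t1.2}. To pass to the extensions we need density of test functions and completeness of $H^p_w$. These facts do not involve $T$. In \cite{lbyz} density is quoted from the atomic theory of \cite{blyz}; we prove both facts directly so as not to depend on that theory.

Fix $p\in(0,1]$ and $w\in\ca_\infty$. Let $R\equiv x+B_k$, and let $R'$ be obtained from $R$ by increasing one of $k_1,k_2$ by $1$. On $R'$, both $\cm\mathbf 1_R$ and $\cm\mathbf 1_{R'\setminus R}$ are bounded below by a positive constant. Since $\cm$ is bounded on $L^q_w$ for $q>q_w$, there are constants $\kappa_1\ge\kappa_0>1$ with
\begin{equation}\label{e4.1}
\kappa_0w(R)\le w(R')\le\kappa_1w(R).
\end{equation}
In particular, $(1+|x|)^{-N}\in L^p_w$ for large $N$, and $1/w(x+B_0)$ has polynomial growth.

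\begin{lem}\label{l4.1}
Let $\wh\Psi\in\cd(\Omega)$, $N\in\nn$, $M\in\nn\cup\{0\}$ and $L\equiv\Delta_1\Delta_2$. Put $\omega_i(j)\equiv2^{Nj}$ for $j\le0$ and $\omega_i(j)\equiv\|A_i^{-j}\|^{2M}$ for $j>0$. Then, for all $h\in\cs$, $k\in\zz^2$ and $x\in X$,
$$|\Psi_k*L^Mh(x)|\le\|h\|_*\,\omega_1(k_1)\omega_2(k_2)\,b^{-k}(1+|A^{-k}x|)^{-N}.$$
\end{lem}

\begin{proof}
We have $\Psi_k*L^Mh=u_k$, where
$$\wh u(\xi)=\wh\Psi(\xi)\,\wh h((A^*)^{-k}\xi)\prod_{i=1}^2|(A_i^*)^{-k_i}\xi_i|^{2M}.$$
As $\wh u$ is supported in a fixed compact subset of $\Omega$, it suffices to bound its $C^N$ norm by $\|h\|_*\omega_1(k_1)\omega_2(k_2)$. If $k_i>0$, the matrices $(A_i^*)^{-k_i}$ are bounded, and the $i$-th factor of the product and its derivatives are $O(\|A_i^{-k_i}\|^{2M})$. If $k_i\le0$, that factor and the differentiations in $\xi_i$ cost at most $C^{1+|k_i|}$. But then $|(A_i^*)^{-k_i}\xi_i|$ grows exponentially in $|k_i|$ on $\supp\wh\Psi$, so the rapid decay of the derivatives of $\wh h$ absorbs this cost and supplies the factor $2^{Nk_i}$.
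\end{proof}

\begin{lem}\label{l4.2}
{\rm(i)} The space $\cd\cap H^p_w$ is dense in $H^p_w$.

{\rm(ii)} Every sequence in $L^2\cap H^p_w$ which is Cauchy in $H^p_w$ converges in $H^p_w$.
\end{lem}

\begin{proof}
Fix $r\in(0,p/q_w)$, and take the exponents in $P$ so large that Lemma \ref{l3.1} applies. Choose $\wh\Psi\in\cd(\Omega)$ equal to $\wh\theta$ on $\supp\wh\psi$, so that $\Psi*\psi=\theta*\psi$. For a given $f$, write $F^k\equiv\psi_k*f$.

(i) Let $f\in H^p_w$ and $J\in\nn$. Put $G^k\equiv F^k\mathbf 1_{\{|x|\le J\}}$ if $|k|\le J$, and $G^k\equiv0$ otherwise. Then $g\equiv\sum_k\Psi_k*G^k$ satisfies $\wh g\in\cd(\Omega)$. There is a constant $c$ such that $\psi_j*\Psi_k=0$ when $|j-k|>c$, so \eqref{e2.3} gives
$$\psi_j*(f-g)=\sum_{|k-j|\le c}(\psi_{j-k}*\Psi)_k*(F^k-G^k).$$
The finitely many Schwartz functions $\psi_{j-k}*\Psi$ are $O(P)$. By Lemma \ref{l3.1} with $E=\bigcup_{|l|\le c}B_l$, and by Proposition \ref{p2.1},
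$$\|S(f-g)\|_{L^p_w}\ls\Big\|\Big\{\sum_k[a_k(F^k-G^k)]^2\Big\}^{1/2}\Big\|_{L^p_w}.$$
The function on the right is at most $Sf$, and its norm tends to $0$ as $J\to\infty$ by dominated convergence.

It remains to approximate $g$. Use Lemma \ref{l4.1} with $\psi$ in place of $\Psi$, together with the inequality
$$1+|x|\le(1+|A^{-k}x|)\prod_{i=1}^2\max\{1,\|A_i^{k_i}\|\}.$$
Choosing first $N$ and then $M$ large, we can sum over $k$ and obtain $S(L^Mh)(x)\le\|h\|_*(1+|x|)^{-N}$. Hence $\|L^Mh\|_{H^p_w}\le\|h\|_*$ for all $h\in\cs$. Since $\wh g\in\cd(\Omega)$, we have $g=L^Mh$ for some $h\in\cs$. If $h^\nu\in\cd$ and $h^\nu\to h$ in $\cs$, then $L^Mh^\nu\in\cd\cap H^p_w$ and $L^Mh^\nu\to g$ in $H^p_w$.

(ii) We claim that, for $f\in L^2\cap H^p_w$, $h\in\cs$, $k\in\zz^2$ and $x\in X$,
\begin{equation}\label{e4.2}
|h_k*f(x)|\le\|h\|_*\,[w(x+B_k)]^{-1/p}\,\|f\|_{H^p_w}.
\end{equation}
By \eqref{e2.4}, $h_k*f=\sum_jh_k*\Psi_j*F^j$. Lemma \ref{l4.1} with $M=0$ and $N$ large gives $|h_k*\Psi_j|\le\|h\|_*\,\omega(j-k)P_j$, where $\omega(l)\equiv\prod_i\min\{1,2^{Nl_i}\}$. So, by Lemma \ref{l3.1},
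$$|h_k*\Psi_j*F^j(x)|\le\|h\|_*\,\omega(j-k)\,\cm_r(a_jF^j)(z)\qquad\text{for all }z\in x+B_j.$$
Take the $L^p_w$ norm in $z$ over $x+B_j$. By Proposition \ref{p2.1},
$$|h_k*\Psi_j*F^j(x)|\le\|h\|_*\,\omega(j-k)\,[w(x+B_j)]^{-1/p}\,\|f\|_{H^p_w}.$$
By \eqref{e4.1}, the sum over $j$ is dominated by a product of two geometric series once $2^N>\kappa_1^{1/p}$. This proves \eqref{e4.2}.

Now let $\{f^\nu\}\subset L^2\cap H^p_w$ be Cauchy in $H^p_w$. By \eqref{e4.2} with $k=0$ and $x=0$, it converges in $\cs'$ to some $f$. Then $\psi_k*f^\nu\to\psi_k*f$ pointwise, and Fatou's lemma gives
$$\|S(f-f^\nu)\|_{L^p_w}\le\liminf_{\mu\to\infty}\|f^\mu-f^\nu\|_{H^p_w}\to0\qquad\text{as }\nu\to\infty.$$
Finally, pass to the limit in \eqref{e4.2} and use \eqref{e4.1}. For fixed $h$, and for $k_1,k_2$ bounded below, we get
$$|h_k*f(x)|\ls\kappa_0^{-(k_1+k_2)/p}[w(x+B_0)]^{-1/p}.$$
The last factor has polynomial growth, so $f$ vanishes weakly at infinity. Thus $f\in H^p_w$.
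\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.2}]
Since $q_w/p\ge1$, condition \eqref{e1.1} implies $s_i\ge1$ and lets us choose $\delta_i$ and then $r$ with
$$\frac{q_w}p-1<\delta_i<s_i\log_{b_i}\lambda_i,\qquad\max_{i=1,2}\frac1{1+\delta_i}<r<\frac p{q_w}.$$
We are then in case (b), with $r<1$ and $w\in\ca_{p/r}$. Let $f\in L^2\cap H^p_w$. By Lemma \ref{l3.3}, $Tf$ lies in $L^2$, and so it vanishes weakly at infinity. Lemmas \ref{l3.5} and \ref{l3.4} give
$$\|Tf\|_{L^p_w}\ls\|Tf\|_{H^p_w}\ls\|f\|_{H^p_w}.$$
By Lemma \ref{l4.2} and the completeness of $L^p_w$, the operator $T$ extends from $L^2\cap H^p_w$ to bounded operators $H^p_w\to H^p_w$ and $H^p_w\to L^p_w$. By Lemma \ref{l4.2}(i), each extension is determined by its values on $\cd\cap H^p_w$.
\end{proof}

\begin{rem}
The same proof, with case (a) in place of case (b), shows that the conclusions of Theorem \ref{t1.2} hold for a PASIO of order $0$ whenever $q_w/(1+\min\{\epsilon_1,\epsilon_2\})<p\le1$. For isotropic dilations and $w=1$, compare \cite{hy}.
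\end{rem}

\end{document}
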